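# Flavour-independent bounds on vector leptoquark contributions to lepton dipole moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector leptoquarks $U_1$ and $V_2$ can give chirality-flipping contributions to lepton dipole moments. We derive a sum rule that expresses the muon contribution through the amplitudes of $B^+\to\mu^+\nu$, $B_s\to\mu^+\mu^-$ and $B^0\to\mu^+\mu^-$. For arbitrary complex perturbative couplings and any mass $M\ge2$ TeV, it gives $|d_\mu|\le1.2\times10^{-22}\,e$ cm for $U_1$ and $5.9\times10^{-22}\,e$ cm for $V_2$. If the squared muon couplings sum to less than $(M/\mathrm{TeV})^2$, the chirality-flipping shift of $a_\mu$ is at most $3.6\times10^{-10}$ and $1.8\times10^{-9}$, respectively. The down-aligned third-generation scenarios, previously found able to give $\Delta a_\mu=2.5\times10^{-9}$, are restricted much further. Top-Yukawa running induces $B_s\to\mu^+\mu^-$ and, at leading logarithm, lowers the two bounds to $1.5\times10^{-11}$ and $7.5\times10^{-11}$. We also show that light-quark loops cannot produce the reported shifts of the electron magnetic moment for any flavour structure.

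## I. Introduction

The anomalous magnetic dipole moments (AMDMs) and electric dipole moments (EDMs) of charged leptons are sensitive to new particles that couple to both lepton chiralities. Leptoquarks are a standard example, since the chirality flip can take place on a quark line. The large $(g-2)_\mu$ discrepancy that motivated much of this work [2] is absent from the current Standard Model (SM) prediction [3]. It remains important to know how large a dipole moment a given model can produce, in particular for the coming muon EDM searches.

Bhaskar *et al.* [1] surveyed the five vector leptoquarks (vLQs) that couple to charged leptons and compared them with LHC data. They found that $U_1$ and $V_2$, coupled to the third quark generation in the down-aligned basis, can give $\Delta a_\mu\simeq2.5\times10^{-9}$. They also found electron solutions with second-generation quarks, and no EDM limit on the muon couplings within the perturbative range. They regarded the meson decays of the down-aligned scenarios as strongly suppressed by Cabibbo–Kobayashi–Maskawa (CKM) elements and left a low-energy analysis open.

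Several ingredients of such an analysis are known. Helicity-suppressed meson decays constrain leptoquarks with couplings of both chiralities [4], and weak isospin relates the charged and neutral scalar operators [5]. The one-loop vector contribution to the AMDM is given in Refs. [6,7]. Altmannshofer *et al.* [8] studied the $U_1$ EDMs and used $B\to\tau\nu$ to constrain the tau couplings. Ban *et al.* [9] found that $B_s\to\mu\mu$ restricts the $U_1$ solution of Ref. [10] when the strange-quark coupling is fixed by the former $R_K$ anomaly. Cheung *et al.* [11] scanned a subset of the $V_2$ couplings. Yukawa running is known to spoil flavour alignment [12]. The vLQ studies [8–11] select a flavour ansatz, so they leave open whether other couplings can cancel the decay amplitudes while keeping the dipole moments large.

In this paper, we show that such cancellations are limited to a few per cent of the SM $B\to\mu\nu$ amplitude. The result is a bound on the muon dipole moments that needs no flavour ansatz. To our knowledge, this bound, the sum rule behind it, and the exclusion of the down-aligned solutions are new.

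Section II collects the data, and Sec. III gives the dipole moments and decay amplitudes. We derive the sum rule in Sec. IV and the general bounds in Sec. V. Section VI treats the aligned scenarios, Sec. VII the electron, and Sec. VIII concludes.

## II. Dipole moments and leptonic decays: Current status

We combine the new contributions to the two moments of a lepton $\ell$ into

$$
\mathcal D_\ell=\Delta a_\ell+\frac{2i m_\ell}{e}d_\ell,\qquad 
\mathcal L=\frac{e}{4m_\ell}\bar\ell\sigma^{\mu\nu}(\mathcal D_\ell^*P_R+\mathcal D_\ell P_L)\ell\,F_{\mu\nu}. \tag{1}
$$

Reference [1] fitted $\Delta a_\mu=(2.49\pm0.48)\times10^{-9}$. The final Fermilab measurement [13] and the 2025 prediction [3] give $(3.8\pm6.3)\times10^{-10}$. The direct EDM limit is $|d_\mu|<1.10\times10^{-19}\,e$ cm [14], and the indirect limits are of order $10^{-20}\,e$ cm [15]. The PSI experiment aims at $6\times10^{-23}\,e$ cm [16]. For the electron, we use the same values as Ref. [1]: $\Delta a_e=(-8.8\pm3.6)\times10^{-13}$ from caesium and $(4.8\pm3.0)\times10^{-13}$ from rubidium [17].

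Belle and Belle II find $\mathcal B(B^+\to\mu^+\nu)<6.7\times10^{-7}$ at 90% CL [18]. For $f_B=190.0(1.3)$ MeV and $|V_{ub}|=3.73(9)\times10^{-3}$ [19], the SM value is $(4.0\pm0.2)\times10^{-7}$. We use its lower end.

LHCb finds $\overline{\mathcal B}(B_s\to\mu\mu)=(3.25\pm0.29)\times10^{-9}$ and $\mathcal B(B^0\to\mu\mu)=(1.14^{+0.42}_{-0.39})\times10^{-10}$, with errors combined [20]. The SM values are $3.66(14)\times10^{-9}$ and $1.03(5)\times10^{-10}$ [21].

Let $R_B$, $R_s$ and $R_d$ be the three branching ratios divided by their SM values. We impose

$$
\sqrt{R_B}\le1.33,\qquad R_s\le1.08,\qquad R_d\le2.0. \tag{2}
$$

The last two cover the $2\sigma$ ranges of both Ref. [20] and the earlier world average [19]. Our bounds follow from imposing all three inequalities; we do not assign them a combined confidence level.

## III. vLQ models

### A. Couplings and dipole moments

We work in the framework of Ref. [1]. There is one vLQ multiplet of mass $M$, with gauge-like couplings to the SM gauge fields ($\kappa=1$, $\tilde\kappa=0$), no diquark couplings, and no other new particle in the loop. We take $M\ge2$ TeV, following the direct searches [1,22]. The multiplets $\widetilde U_1$, $\widetilde V_2$ and $U_3$ couple to one lepton chirality only. They give neither a chirality-flipping term nor a one-loop EDM, so we consider $U_1$ and $V_2$.

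The component that flips chirality couples as

$$
\mathcal L=\bar F_i\gamma^\mu(g_{Li}P_L+g_{Ri}P_R)\ell\,V_\mu+\text{h.c.},\qquad Q_V=Q_F+1. \tag{3}
$$

In the notation of Ref. [1], $U_1$ has $F=d$ and $(g_L,g_R)=(x^{LL},x^{RR})$. The component $V_2^{4/3}$ has $F=d^c$ and $(g_L,g_R)=(x^{RL},-x^{LR})$. For a fixed lepton, and $i=d,s,b$ in the down-quark mass basis, we define

$$
(q_i,p_i)=\frac vM\times
\begin{cases}(x^{LL}_{i\ell},\ x^{RR}_{i\ell}) & U_1,\\[2pt] (-x^{LR*}_{i\ell},\ x^{RL*}_{i\ell}) & V_2,\end{cases}
\qquad \xi=\sum_i\left(|q_i|^2+|p_i|^2\right), \tag{4}
$$

with $v=246.2$ GeV. Thus $q$ is the coupling to the quark doublets and $p$ the coupling to the singlets. Both are arbitrary complex vectors.

At order $1/M^2$, the one-loop result is $\mathcal D_\ell=\mathcal D_\ell^{\rm flip}+\Delta a_\ell^{\rm cons}$, with (Appendix A)

$$
\mathcal D_\ell^{\rm flip}=-\frac{n\,m_\ell}{4\pi^2v^2}\sum_i m_i\,q_ip_i^*,\qquad 
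\Delta a_\ell^{\rm cons}=\frac{m_\ell^2}{16\pi^2v^2}\sum_i\left(b_q|q_i|^2+b_p|p_i|^2\right). \tag{5}
$$

Here $n=3(Q_F+Q_V)$, and

$$
(n,b_q,b_p)=(1,2,2)\ \text{ for } U_1,\qquad (n,b_q,b_p)=(5,7,8)\ \text{ for } V_2 .
$$

Equation (5) agrees with Ref. [7]. The AMDM formula used in Refs. [1,8] has the opposite relative sign between the quark and $U_1$ charges. It corresponds to $n=3$ and overestimates the $U_1$ chirality-flipping term by a factor of three. For $V_2$, the chirality-flipping term of Ref. [1] agrees with ours.

The loop is dominated by momenta of order $M$, so the quark masses in Eq. (5) are $m_i(M)$, as in Ref. [9]. QCD generates no further logarithm: it does not renormalise the lepton dipole operator, and a scalar quark current has no one-photon matrix element. We use $m_b(M)=2.3$ GeV, appropriate to $M=2$–$2.5$ TeV, with $m_b/m_s=53.9$ and $m_s/m_d=20$.

### B. Leptonic meson decays

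Tree-level exchange gives $-J_\mu^\dagger J^\mu/M^2$, where $J$ is the current in Eq. (3). We use the Fierz identity

$$
(\bar\ell_L\gamma^\mu F_L)(\bar F_R\gamma_\mu\ell_R)=-2(\bar\ell_L\ell_R)(\bar F_RF_L)
$$

and add the weak-isospin partners. Both vLQs then give

$$
\begin{aligned}
v^2\mathcal L_{\rm eff}={}&\Big\{2q_ip_j^*\big[(\bar\ell_R\ell_L)(\bar d_{Li}d_{Rj})+V_{ai}(\bar\ell_R\nu_L)(\bar u_{La}d_{Rj})\big]\\
&\quad-c\,V_{ai}\,q_iq_j^*(\bar u_{La}\gamma^\mu d_{Lj})(\bar\ell_L\gamma_\mu\nu_L)+\text{h.c.}\Big\}\\
&-\tfrac14(q_iq_j^*+p_ip_j^*)(\bar d_i\gamma^\mu\gamma_5d_j)(\bar\ell\gamma_\mu\gamma_5\ell)+\dots,
\end{aligned} \tag{6}
$$

with $c=1$ for $U_1$ and $c=0$ for $V_2$. The omitted terms either do not contribute to the decays below or produce a different neutrino flavour, which can only increase the rate.

Under QCD, the scalar coefficients run like quark masses. We include this by evaluating all quark masses below at the scale $M$. Top-Yukawa running acts linearly on the doublet index and preserves the product form of Eq. (6). We therefore define $q$ and $p$ in the quark mass basis at the weak scale. This choice changes Eq. (5) only at the per-cent level.

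For a charged pseudoscalar meson $P=\bar u d_i$, the axial Ward identity relates the pseudoscalar matrix element to the axial one. The amplitude for $P\to\ell\nu_\ell$, divided by the SM amplitude, is

$$
A_P=1-\frac{(Vq)_u}{V_{ui}}\Big(\chi_P\,p_i^*-\frac c2q_i^*\Big),\qquad \chi_P=\frac{m_P^2}{m_\ell(m_i+m_u)}. \tag{7}
$$

In particular, $|A_B|^2\le R_B$.

For $B_k\to\mu\mu$, with $k=d,s$, let

$$
\lambda_k=V_{tb}V_{tk}^*,\qquad \eta=\frac{\alpha|C_{10}^{\rm SM}|}{\pi}=0.0104 .
$$

The SM adds $\frac14\eta\lambda_k(\bar d_k\gamma^\mu\gamma_5b)(\bar\mu\gamma_\mu\gamma_5\mu)$ to Eq. (6). The amplitude is then proportional to $\bar u(A_R^kP_R-A_L^kP_L)v$, where

$$
A_L^k=1+\frac{2\chi q_kp_b^*-q_kq_b^*-p_kp_b^*}{\eta\lambda_k},\qquad
A_R^k=1+\frac{2\chi p_kq_b^*-q_kq_b^*-p_kp_b^*}{\eta\lambda_k}. \tag{8}
$$

We use the common value $\chi=\chi_B=115$; the $B_s$ value is 1.4% larger. We also neglect $4m_\mu^2/m_B^2$.

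The time-integrated ratio is [23]

$$
R_k=\frac{1+y_k\mathcal A_{\Delta\Gamma}}{1+y_k}\,\frac{|A_L^k|^2+|A_R^k|^2}{2},
$$

with $|\mathcal A_{\Delta\Gamma}|\le1$, $y_s=0.064$ and $y_d\simeq0$. For any phases, Eq. (2) therefore implies

$$
|A_L^k|^2+|A_R^k|^2\le a_k^2,\qquad a_s=1.57,\quad a_d=2.0. \tag{9}
$$

## IV. A sum rule for the muon dipole moments

Define

$$
r=-\chi\,q_bp_b^*,\qquad r'=-\chi\sum_{k=d,s}\frac{m_k}{m_b}q_kp_k^* .
$$

Equation (5) becomes

$$
\mathcal D_\mu^{\rm flip}=nK(r+r'),\qquad K=\frac{m_\mu^2\,m_b^2(M)}{4\pi^2v^2m_B^2}=8.85\times10^{-10}. \tag{10}
$$

Suppose first that only $q_b$ and $p_b$ are nonzero. Then $A_B=1+r+c|q_b|^2/2$. The factor $V_{ub}$ cancels because the SM amplitude contains it too. A positive $\Delta a_\mu$ therefore enhances $B\to\mu\nu$ for both vLQs. The value $2.49\times10^{-9}$ would require $R_B\simeq15$ for $U_1$ and $2.4$ for $V_2$.

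In general, $q_d$ and $q_s$ enter $A_B$ with the large factors $V_{uk}/V_{ub}$ and could cancel $r$. We eliminate them using the neutral decays. For $r\ne0$, set

$$
U_k=q_kp_b^*,\quad W_k=p_kq_b^*,\qquad 
\theta=\frac{q_b^*}{2\chi p_b^*},\quad \theta'=\frac{p_b^*}{2\chi q_b^*}.
$$

Since $q_kq_b^*=2\chi\theta U_k$ and $p_kp_b^*=2\chi\theta'W_k$, Eq. (8) is a linear system:

$$
\begin{aligned}
\eta\lambda_k(A_L^k-1)&=2\chi\,[(1-\theta)U_k-\theta'W_k],\\
\eta\lambda_k(A_R^k-1)&=2\chi\,[(1-\theta')W_k-\theta U_k].
\end{aligned} \tag{11}
$$

Its determinant is proportional to $1-\theta-\theta'$. When this is nonzero,

$$
\chi U_k=\frac{\eta\lambda_k}{2}\,\frac{(1-\theta')A_L^k+\theta'A_R^k-1}{1-\theta-\theta'}, \tag{12}
$$

and $W_k$ follows by exchanging $L\leftrightarrow R$ and $\theta\leftrightarrow\theta'$.

Equation (7) can be written as

$$
A_B=1+(1-c\theta)\Big[r-\chi\sum_k\frac{V_{uk}}{V_{ub}}U_k\Big].
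$$

Define $\omega_k=V_{uk}\lambda_k/V_{ub}$. CKM unitarity gives $\omega_d+\omega_s=-|V_{tb}|^2$. Inserting Eq. (12) and using $\theta r=-|q_b|^2/2$, we obtain the sum rule

$$
\boxed{\,1+r+\frac c2|q_b|^2=A_B+\frac\eta2\,\frac{1-c\theta}{1-\theta-\theta'}\Big\{|V_{tb}|^2+\sum_{k=d,s}\omega_k\big[(1-\theta')A_L^k+\theta'A_R^k\big]\Big\}\,} \tag{13}
$$

The coefficients $|\omega_s|=2.48$ and $|\omega_d|=2.24$ are of order one. All dependence on $q_d$, $q_s$, $p_d$ and $p_s$ beyond $A_B$ is multiplied by the SM loop factor $\eta/2=0.0052$.

The denominator in Eq. (13) can vanish, but only when $r$ is small. Indeed,

$$
\tau\equiv|\theta|+|\theta'|=\frac{|q_b|^2+|p_b|^2}{2|r|}\le\frac{\xi}{2|r|}. \tag{14}
$$

## V. Bounds for arbitrary flavour structure

Choose a number $r_0\ge0.3$ with $\xi/(2r_0)\le0.2$. There are two cases.

**(a) $|r|<r_0$.** Since $\sum_k|q_kp_k|\le\xi/2$, we have $|r'|\le\chi\xi\,m_s/(2m_b)\le1.07\,\xi$. Hence

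$$
|r+r'|\le r_0+1.07\,\xi. \tag{15}
$$

**(b) $|r|\ge r_0$.** Now $\tau\le\xi/(2r_0)\le0.2$. The Cauchy–Schwarz inequality and Eq. (9) give

$$
|(1-\theta')A_L^k+\theta'A_R^k|\le a_k\sqrt{1+2|\theta'|+2|\theta'|^2}\le a_k\,e^{|\theta'|}.
$$

Also, $|1-c\theta|\le e^{|\theta|}$ and $|1-\theta-\theta'|\ge1-\tau$. With $\frac\eta2(1+|\omega_s|a_s+|\omega_d|a_d)=0.049$, the sum rule implies

$$
\Big|1+r+\frac c2|q_b|^2\Big|\le1.33+0.049\,\frac{e^\tau}{1-\tau}. \tag{16}
$$

In this case the light quarks are negligible. Equation (12) and its counterpart give

$$
\chi|U_k|,\ \chi|W_k|\le\frac{\eta|\lambda_k|}{2}\,\frac{1+a_ke^\tau}{1-\tau}<10^{-3}.
$$

The identity $|q_kp_k|\,|q_bp_b|=|U_kW_k|$ then yields $\chi|q_kp_k|<10^{-6}/r_0$, so $|r'|<10^{-7}$.

### A. Electric dipole moment

Here we assume only perturbativity, in the form $\sum_i|x_{i\mu}|^2\le4\pi$ for each of the two coupling matrices. For $M\ge2$ TeV, this means $\xi\le0.381$.

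Take $r_0=0.99$. Case (a) gives $|r+r'|\le1.40$. In case (b), $\tau\le0.193$ and the right-hand side of Eq. (16) is below $1.41$. In both cases $|\mathrm{Im}(r+r')|\le1.41$, so

$$
|d_\mu|\le1.41\,\frac{e\,nK}{2m_\mu}\le
\begin{cases}1.2\times10^{-22}\ e\,\text{cm} & U_1,\\ 5.9\times10^{-22}\ e\,\text{cm} & V_2.\end{cases} \tag{17}
$$

These values lie below the direct limit by factors of about 900 and 190. They are also more than an order of magnitude below the indirect limits [15].

The EDM benchmark of Ref. [1] has $M=2.5$ TeV and $x^{LL}_{32}=0.5$. For it, we obtain $|\mathrm{Im}\,x^{RR}_{32}|\lesssim2.5$, compared with the limit of $94.5$ found there from the neutron EDM.

### B. Magnetic dipole moment

For the AMDM, we assume

$$
\sum|x_{i\mu}|^2\le(M/\text{TeV})^2,\qquad\text{so that}\qquad\xi\le0.061, \tag{18}
$$

where the sum runs over both coupling matrices. This represents the LHC dimuon limits [1,22], which we do not recast. It is a loose condition: Ref. [8] found a single bottom–muon coupling with half this value of $\xi$ to be close to exclusion, and light-quark couplings are more tightly constrained.

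Take $r_0=0.3$. Case (a) gives $|r+r'|\le0.37$. In case (b), $\tau\le0.102$ and the right-hand side of Eq. (16) is at most $1.391$. The term $c|q_b|^2/2$ is non-negative, so in both cases $\mathrm{Re}(r+r')\le0.40$. Therefore

$$
\Delta a_\mu^{\rm flip}\le0.40\,nK\le
\begin{cases}3.6\times10^{-10} & U_1,\\ 1.8\times10^{-9} & V_2.\end{cases} \tag{19}
$$

The chirality-conserving term adds at most $1.4\times10^{-10}$ for $U_1$ and $5.7\times10^{-10}$ for $V_2$.

For $U_1$, the total is at most $5.0\times10^{-10}$. This is $4\sigma$ below the former anomaly and a factor of three below the present $2\sigma$ upper limit. For $V_2$, the chirality-flipping term cannot reach the former central value, but Eq. (19) does not improve on the present direct measurement. The limits on negative shifts are also weaker than the direct measurement.

Condition (18) alone allows $|r|$ up to $3.5$. The meson decays thus reduce the allowed positive real part by a factor of nine and the imaginary part by a factor of 2.5.

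Both $K$ and $K\chi$ decrease with $M$, so Eqs. (17) and (19) hold for all $M\ge2$ TeV. They are close to the best that Eq. (2) permits. If $q_k=p_k=0$ at the weak scale, then $A^k_{L,R}=1$, and $\mathrm{Re}\,r\simeq0.33$ or $|\mathrm{Im}\,r|\simeq1.33$ is allowed.

## VI. The aligned scenarios

The third-generation scenarios of Ref. [1] have, at the weak scale,

$$
q_k=-\epsilon\lambda_kq_b,\qquad p_k\simeq0. \tag{20}
$$

Up alignment means $\epsilon\simeq-1$. Down alignment means $\epsilon=0$ at the scale $M$, but this condition is not preserved by the running.

Write the down-type Yukawa interaction as $-\bar QY_dd_RH$. The flavour-changing top-Yukawa terms in the renormalisation-group equations are [24]

$$
16\pi^2\frac{dq}{d\ln\mu}\supset\frac12Y_uY_u^\dagger q,\qquad 
16\pi^2\frac{dY_d}{d\ln\mu}\supset-\frac32Y_uY_u^\dagger Y_d. \tag{21}
$$

The first is the wave-function renormalisation of the quark doublet. It acts in the same way on every operator in Eq. (6).

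In the down basis, $(Y_uY_u^\dagger)_{kb}=y_t^2\lambda_k$. Define

$$
t=\frac1{16\pi^2}\int_{m_t}^My_t^2\,d\ln\mu .
$$

Running down to $m_t$ generates $q_k=-\frac12t\lambda_kq_b$ and $(Y_d)_{kb}=\frac32t\lambda_ky_b$. Rediagonalising $Y_d$ shifts $q_k$ by a further $-\frac32t\lambda_kq_b$. The induced $p_k$ carries an extra factor $m_k/m_b$ and is neglected. Hence

$$
\epsilon=2t\ge0.024\qquad(M\ge2\ \text{TeV}), \tag{22}
$$

where the average of $y_t^2$ between $m_t$ and 2 TeV is $0.77$.

Substituting Eq. (20) into Eq. (8) gives

$$
\frac{A^s_L+A^s_R}{2}=1+\delta+z,\qquad \frac{A^s_L-A^s_R}{2}=z,\qquad 
z=\frac\epsilon\eta\,r,\quad\delta=\frac\epsilon\eta|q_b|^2. \tag{23}
$$

In the down-aligned case, $\epsilon/\eta\ge2.3$. The effect on $B_s\to\mu\mu$ is therefore larger than that on $B\to\mu\nu$, and the CKM factors again cancel against the SM amplitude.

As a check, the type-II two-Higgs-doublet model generates the same scalar operator in down alignment. At fixed $y_t$, Eq. (23) gives

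$$
\frac zr=\frac{m_t^2}{8M_W^2\sin^2\theta_W|C_{10}^{\rm SM}|}\ln\frac{M^2}{m_t^2}.
$$

This reproduces the sign and coefficient of the large-mass limit of the one-loop result in that model [25].

With the SM mixing phase and $\rho=(1-y_s)/(1+y_s)=0.88$, the time-integrated ratio is [23]

$$
R_s=(1+\delta+\mathrm{Re}\,z)^2+\rho\,(\mathrm{Re}\,z)^2+(1+\rho)(\mathrm{Im}\,z)^2. \tag{24}
$$

**Down alignment.** Here $\delta\ge0$, so the vector operators cannot compensate a positive $\mathrm{Re}\,z$. Equation (24) gives $\mathrm{Re}\,z\le\sqrt{R_s}-1\le0.04$. The sum of the first two terms is at least $\rho/(1+\rho)=0.468$, so $|\mathrm{Im}\,z|\le0.58$. Therefore

$$
\mathrm{Re}\,r\lesssim0.017,\qquad|\mathrm{Im}\,r|\lesssim0.25. \tag{25}
$$

**Up alignment.** Equation (24) gives $|z|^2\le R_s/\rho$, so $|r|\le0.012$. This quantifies the exclusion that Ref. [1] inferred from $R_{K^{(*)}}$.

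**Table I.** Upper bounds on the muon dipole moments for $M\ge2$ TeV. The total AMDM, and its chirality-flipping part for arbitrary flavour, assume Eq. (18). The down-aligned entries are leading-logarithmic.

| Flavour structure | vLQ | $\Delta a_\mu^{\rm flip}$ | $\Delta a_\mu$ (total) | $\lvert d_\mu\rvert$ ($e$ cm) |
|---|---|---|---|---|
| Arbitrary | $U_1$ | $3.6\times10^{-10}$ | $5.0\times10^{-10}$ | $1.2\times10^{-22}$ |
| | $V_2$ | $1.8\times10^{-9}$ | $2.4\times10^{-9}$ | $5.9\times10^{-22}$ |
| Down-aligned | $U_1$ | $1.5\times10^{-11}$ | $1.6\times10^{-10}$ | $2.1\times10^{-23}$ |
| | $V_2$ | $7.5\times10^{-11}$ | $6.5\times10^{-10}$ | $1.1\times10^{-22}$ |
| Up-aligned | $U_1$ | $1.1\times10^{-11}$ | $1.6\times10^{-10}$ | $1.0\times10^{-24}$ |
| | $V_2$ | $5.3\times10^{-11}$ | $6.3\times10^{-10}$ | $5.0\times10^{-24}$ |

Table I collects the results. In the down-aligned scenarios, the chirality-flipping term falls short of $2.49\times10^{-9}$ by a factor of about 160 for $U_1$ and 30 for $V_2$.

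Non-logarithmic terms depend on the ultraviolet completion and shift $\epsilon$. Halving $\epsilon$ would double the bounds in Eq. (25) without changing this conclusion. One can evade Eq. (25) by choosing small light-quark couplings at the scale $M$ that compensate the running. The bounds of Sec. V then still apply.

## VII. The electron

We now take $\ell=e$ and impose Eq. (18) on the electron couplings. Let $i$ be $d$ or $s$, and let $j$ be the other light flavour. Then

$$
V_{ui}\,q_ip_i^*=(Vq)_u\,p_i^*-V_{uj}\,q_jp_i^*-V_{ub}\,q_bp_i^*. \tag{26}
$$

We bound the three products on the right in turn.

1. The rates of $\pi\to e\nu$ and $K\to e\nu$ agree with the SM [19], so $|A_P|\le1.1$ is conservative. Equation (7) gives
$$|(Vq)_up_i^*|\le\frac{2.1|V_{ui}|+\xi/2}{\chi_P}.$$
With $\chi_\pi=1.2\times10^4$ and $\chi_K=1.1\times10^4$, this is at most $1.8\times10^{-4}$ for $i=d$ and $4.7\times10^{-5}$ for $i=s$.

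2. Keeping one helicity amplitude of $K^0\to e^+e^-$, Eq. (6) gives
$$\frac{\Gamma(K_S\to ee)+\Gamma(K_L\to ee)}{2}\ge\frac{f_K^2m_K^5}{16\pi v^4(m_s+m_d)^2}\,|q_jp_i^*+\zeta|^2 .$$
Here $|\zeta|\le\xi/(4\chi_K)$ is the axial contribution, and the SM amplitude is negligible. The prefactor is $2.0\times10^{-12}$ GeV. The left-hand side is below $3.4\times10^{-23}$ GeV, from $\mathcal B(K_S\to ee)<9\times10^{-9}$ and the measured $K_L$ rate [19]. Hence $|q_jp_i|\le6\times10^{-6}$.

3. Equation (4) gives $|q_bp_i|\le\xi/2$.

It follows that $|q_sp_s|\le7.5\times10^{-4}$ and $|q_dp_d|\le3.1\times10^{-4}$. Since $m_em_s/(4\pi^2v^2)=9.1\times10^{-12}$, Eq. (5) gives

$$
|\Delta a_e^{\rm flip}|_{d,\,s\ \text{loops}}\le7\times10^{-15}\,n. \tag{27}
$$

Adding the chirality-conserving term gives at most $1.1\times10^{-14}$ for $U_1$ and $4.9\times10^{-14}$ for $V_2$. These are at most about a tenth of either reported central value. The light-quark solutions of Ref. [1] are therefore excluded, and additional couplings cannot restore them.

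The bottom-quark solutions are not excluded by this argument. For them, $K$ is replaced by $K_e=2.1\times10^{-14}$, and the central values need $r\simeq-42/n$ (caesium) or $23/n$ (rubidium). With negligible $q_d$ and $q_s$, they predict $\mathcal B(B\to e\nu)\lesssim2\times10^{-8}$, below the present limit of $9.8\times10^{-7}$ [19].

## VIII. Summary and conclusions

The chirality-flipping dipole moments of $U_1$ and $V_2$ are proportional to the coefficient of a scalar operator that also enters leptonic meson decays. The sum rule (13) turns this relation into bounds that hold for every flavour structure.

The bounds revise the conclusions of Ref. [1] in three ways.

- The down-aligned muon solutions are excluded for both vLQs. For $U_1$, no flavour structure satisfying Eq. (18) gives a shift above $5\times10^{-10}$.
- The CP-violating muon couplings are constrained within the perturbative range. A muon EDM of $10^{-21}\,e$ cm could not come from the one-loop contribution of any single vLQ in this framework. A down-aligned $U_1$ lies below even the PSI goal.
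- A shift of $a_e$ of the reported size must come from the bottom-quark loop.

For $V_2$ with tuned light-quark couplings, a positive shift of order $10^{-9}$ remains possible. It must be accompanied by an enhanced $B\to\mu\nu$ rate, which Belle II can test.

The calculation uses one-loop dipole moments and tree-level vLQ decay amplitudes, with the running described above. The bounds scale with $K$, whose uncertainty from omitted QCD and electroweak corrections we estimate at 20%. An additional loop contribution to one of the neutral decays, as large as the SM amplitude, would move the right-hand side of Eq. (16) by only about 0.02. The bounds do not cover $\kappa\neq1$, mixing between several vLQs, or loops of other new particles.

## Appendix A: The one-loop dipole coefficients

We give a short derivation of the chirality-flipping term, because the relative sign of the charges matters. The result itself is known [6,7].

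Consider a constant electromagnetic background, with $\Pi_\mu=i\partial_\mu-eQA_\mu$. For $\kappa=1$,

$$
\mathcal L=-V_\mu^\dagger\,(O^{\mu\nu}-\Pi^\mu\Pi^\nu)V_\nu,\qquad O^{\mu\nu}=(\Pi^2-M^2)g^{\mu\nu}-2ieQ_VF^{\mu\nu}.
$$

Since $O^{\mu\nu}\Pi_\nu=\Pi^\mu(\Pi^2-M^2)$, the vector propagator is

$$
-i\Big[O^{-1}_{\mu\nu}-\frac{1}{M^2}\Pi_\mu(\Pi^2-M^2)^{-1}\Pi_\nu\Big].
$$

The second term acts on the divergences of the fermion currents, which are proportional to fermion masses. In dimensional regularisation, it contributes to the dipole only at order $1/M^4$.

The chirality flip comes from the part of the fermion propagator proportional to $m_F$. Its spin term drops out because $\gamma^\mu\sigma^{\alpha\beta}\gamma_\mu=0$ and the accompanying integral is finite. With external momentum $k'$, the remaining terms are

$$
i\mathcal L=-N_c\,g_L^*g_Rm_F\,\bar\ell\int\!\frac{d^4k}{(2\pi)^4}
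\left[\frac{4}{(k+k')^2(k^2-M^2)}+\frac{2ieQ_V\gamma^\mu\gamma^\nu F_{\nu\mu}}{k^2(k^2-M^2)^2}\right]P_R\,\ell. \tag{A1}
$$

The two scalar integrals are

$$
\frac{i}{16\pi^2}\Big(\text{const}+\frac{k'^2}{2M^2}\Big)\qquad\text{and}\qquad-\frac{i}{16\pi^2M^2}.
$$

The constant renormalises the lepton mass, and gauge covariance turns $k'^2$ into $\Pi^2$. Using $\gamma^\mu\gamma^\nu F_{\nu\mu}=i\,\sigma\!\cdot\!F$, we find

$$
\mathcal L=-\frac{N_c\,g_L^*g_Rm_F}{16\pi^2M^2}\,\bar\ell\,\big(2\Pi^2+2eQ_V\,\sigma\!\cdot\!F\big)P_R\,\ell+\text{h.c.} \tag{A2}
$$

For a lepton of charge $-1$, $\Pi^2=(\gamma\cdot\Pi)^2-\frac e2\sigma\!\cdot\!F$. The first piece gives no dipole moment on shell. The dipole is therefore proportional to $2Q_V-1=Q_F+Q_V$, and comparison with Eq. (1) gives

$$
\mathcal D_\ell^{\rm flip}=-\frac{N_c(Q_F+Q_V)}{4\pi^2}\,\frac{m_\ell m_F}{M^2}\,g_Lg_R^*. \tag{A3}
$$

The chirality-conserving term is [7]

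$$
\Delta a_\ell^{\rm cons}=\frac{N_c\,m_\ell^2}{16\pi^2M^2}\Big(\frac43Q_F+\frac53Q_V\Big)\big(|g_L|^2+|g_R|^2\big). \tag{A4}
$$

Two SM results check these formulae. For $N_c=1$ and $(Q_F,Q_V)=(0,1)$, they give the $W$ contribution, $5G_Fm_\ell^2/(12\sqrt2\pi^2)$. For $(Q_F,Q_V)=(-1,0)$, they give the $Z$ contribution, $m_\ell^2(3g_Lg_R-g_L^2-g_R^2)/(12\pi^2M_Z^2)$.

The charges $(Q_F,Q_V)$ are $(-\frac13,\frac23)$ for $U_1$, $(\frac13,\frac43)$ for $V_2^{4/3}$, and $(-\frac23,\frac13)$ for $V_2^{1/3}$. The last component couples to charged leptons through $q$ only. Inserting these charges gives Eq. (5).
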